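\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lem}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathfrak A}

\begin{document}

\title[The Kargapolov--Churkin--Groves theorem]{On Higher Analogues of the Kargapolov--Churkin--Groves Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a free group. By a theorem of Kargapolov, Churkin and Groves, a soluble group satisfying a law outside $F''$ is nilpotent up to factors of finite exponent. We consider the question whether a soluble group satisfying a law outside $F^{(k)}$ can be built from $k-1$ locally nilpotent factors together with periodic ones. The answer is negative for every $k\ge3$: for laws outside $F'''$ the number of locally nilpotent factors needed can be arbitrarily large (Theorem A). On the other hand, the answer is positive for groups of derived length at most $k$ (Theorem B).
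\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the free group of countable rank. A word $w\in F$ is a law of a group $G$ if all its values in $G$ are trivial. The laws of the variety $\A^k$ of soluble groups of derived length at most $k$ form the $k$th derived subgroup $F^{(k)}$. Thus $G$ satisfies a law outside $F^{(k)}$ precisely when the variety generated by $G$ does not contain $\A^k$. Describing the varieties that omit a given variety is a traditional problem of the subject; for general background see \cite{HN}.

For soluble groups the best known results of this kind concern the omission of metabelian varieties. Groves \cite{G1} proved that a soluble variety containing none of the wreath products $C_p\wr\Z$ consists of extensions of nilpotent groups by groups of finite exponent. Burns and Medvedev \cite{BM} obtained similar conclusions for a much wider class of groups. Kargapolov and Churkin \cite{KC} and Groves \cite{G2} proved that a soluble group $G$ satisfying a law outside $F''$ has normal subgroups $T\le N$ such that $N/T$ is nilpotent while $T$ and $G/N$ have finite exponent.

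To discuss larger $k$ we use the following parameter. For a soluble group $G$, consider the finite series of normal subgroups in which every factor is periodic or locally nilpotent. Let $\ell(G)$ be the least number of non-periodic factors in such a series. A law outside $F'$ forces $\ell(G)=0$, and the theorem just quoted shows that a law outside $F''$ forces $\ell(G)\le1$. The iterated wreath product of $k-1$ infinite cyclic groups satisfies a law outside $F^{(k)}$ and has $\ell=k-1$ (see Lemma \ref{length}). This leads to the following question, which to our knowledge has not been answered for any $k\ge3$.
\medskip

{\sc Question.} {\it Let $G$ be a soluble group satisfying a law outside $F^{(k)}$. Is it true that $\ell(G)\le k-1$? Is $\ell(G)$ at least bounded in terms of $k$?}
\medskip

Our main result answers both parts in the negative for all $k\ge3$.
\medskip

{\sc Theorem A.} {\it For every $n\ge2$ there is a finitely generated soluble group $G$, of derived length at most $4n-6$, such that $\ell(G)=n$ and $G$ satisfies a law in two variables lying outside $F'''$.}
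\medskip

The variety generated by this group does not contain $\A^3$. Yet it lies in no product of varieties in which fewer than $n$ factors are locally nilpotent and the remaining ones have finite exponent. So the theorem of Kargapolov, Churkin and Groves has no analogue of this form for any $k\ge 3$.

The expected description does hold for the proper subvarieties of $\A^k$.
\medskip

{\sc Theorem B.} {\it Let $k\ge1$ and let $G$ be a soluble group of derived length at most $k$ satisfying a law $w\notin F^{(k)}$. Then $G$ has a series of normal subgroups
$$1=N_0\le T_0\le N_1\le T_1\le\dots\le N_{k-1}\le T_{k-1}=G$$
in which the factors $N_i/T_{i-1}$ are locally nilpotent and the exponents of the factors $T_i/N_i$ are bounded in terms of $k$ and $w$. In particular, $\ell(G)\le k-1$.}
\medskip

The bound $k-1$ is attained by the wreath products mentioned above. We do not know whether the locally nilpotent factors in Theorem B can be chosen nilpotent. The groups in Theorem A have elements of order $2$ when $n\ge3$, and we do not decide the Question for torsion-free or for residually finite groups. For $k=3$ our results also leave open the derived lengths $4$ and $5$.

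Theorem A is proved in Section 2. The main step is to extend an arbitrary group by a group of exponent $8$ so that every involution and every free abelian subgroup of rank two gives rise, through a fixed word, to one and the same central involution. The idea of prescribing central values of a word in a soluble group is due to Kleiman \cite{K2}. Fourth powers in $2$-groups similar to ours were used by Bryant \cite{Br} and Kleiman \cite{K1} in their work on the finite basis problem. Theorem B is proved in Section 3. The only substantial results quoted in the proofs are the Magnus embedding and B. H. Neumann's covering lemma.

\section{Theorem A}

Groups act on the right, and modules are written additively when convenient. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Note that $\ell(G/N)\le\ell(G)$ for every normal subgroup $N$, with equality if $N$ is periodic.

We first recall the Magnus embedding. Let $x_1,x_2,\dots$ be the free generators of $F$. The Fox derivatives $\partial_l\colon F\to\Z F$ are defined by $\partial_l(x_i)=\delta_{il}$ and $\partial_l(uv)=(\partial_lu)v+\partial_lv$. The following is the theorem of Magnus \cite{Mag} in the language of \cite{Fox}.

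\begin{lem}\label{magnus}
Let $R$ be a normal subgroup of $F$. Two words $u,v$ are congruent modulo $R'$ if and only if $\partial_lu$ and $\partial_lv$ have the same image in $\Z[F/R]$ for all $l$. The map $u\mapsto(\partial_lu)_l$ embeds the $\Z[F/R]$-module $R/R'$ in a free module.
\end{lem}

The next lemma will be used to increase $\ell$.

\begin{lem}\label{length}
Let a soluble group $H$ act faithfully on a nontrivial free abelian group $V$, permuting a basis up to signs. Then $\ell(V\rtimes H)=\ell(H)+1$.
\end{lem}

\begin{proof}
Put $G=V\rtimes H$. Clearly $\ell(G)\le\ell(H)+1$. Choose a series of $G$ realizing $\ell(G)$ and let $N$ be its first nontrivial term. Let $g\in N$ and $v\in V$. Then $v(g-1)\in N\cap V$. If $N$ is periodic, this element is zero. If $N$ is locally nilpotent, it is annihilated by a power of $g-1$. In both cases
$$vg^i=\sum_j\binom ij v(g-1)^j\qquad(i\ge0)$$
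is a polynomial function of $i$. All the vectors $vg^i$ have the same Euclidean length with respect to the given basis, so this function is constant. Hence $N\le C_G(V)=V$. Therefore $N$ is a non-periodic factor of the series which disappears in $G/V$, and so $\ell(H)\le\ell(G)-1$.
\end{proof}

We now construct a $2$-group in which the fourth power map is constant off a normal subgroup with prescribed elementary abelian quotient.

\begin{lem}\label{fourth}
Let $K$ be a vector space over $\FF_2$. There exist a group $P$ of exponent dividing $8$ and derived length at most $3$, an epimorphism $\pi\colon P\to K$, and an involution $z\in Z(P)\cap\ker\pi$ such that $g^4=z$ whenever $\pi(g)\ne0$.
\end{lem}

\begin{proof}
Let $(e_i)_{i\in I}$ be a basis of $K$. For each nonzero $k\in K$ choose an index $i(k)$ at which $k$ has a nonzero coordinate. Define a graph on $\Omega=K\times I$ by joining $(u,i)$ to $(v,i)$ when $u\ne v$ and $i=i(u+v)$. The group $K$ acts on this graph by translating the first coordinate.

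Let $E$ be the group with generators $z$ and $a_\omega$ $(\omega\in\Omega)$ and the following relations: $z$ is central, $z^2=a_\omega^2=1$, and $[a_\omega,a_{\omega'}]$ is $z$ or $1$ according as $\omega,\omega'$ are adjacent or not. Let $B$ be the space of finitely supported functions $\Omega\to\FF_2$, and order $\Omega$ linearly. Collecting the generators in this order identifies $E$ with the set $B\times\FF_2$ under the multiplication
$$(f,s)(f',s')=\Big(f+f',\ s+s'+\sum f(\omega)f'(\omega')\Big),$$
where the sum is over adjacent pairs with $\omega>\omega'$. In particular $z\ne1$ and $E/\langle z\rangle=B$. An element with image $f\in B$ has square $z^{\nu(f)}$, where $\nu(f)$ is the number of edges contained in the support of $f$.

The action of $K$ on the graph induces an action on $E$ fixing $z$. The homomorphism $\varepsilon\colon E\to K$ given by $a_{(u,i)}\mapsto e_i$ and $z\mapsto0$ is surjective and $K$-invariant. Hence
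$$P=\{ak\in E\rtimes K:\ \varepsilon(a)=k\}$$
is a subgroup containing $z$, and $\pi(ak)=k$ defines an epimorphism onto $K$. The series $1\le\langle z\rangle\le E\le E\rtimes K$ has elementary abelian factors. This gives the bounds for the exponent and the derived length.

Let $g=ak\in P$ with $k\ne0$, and let $f\in B$ be the image of $a$. Then $g^2=aa^k$, so $g^4=z^{\nu(f+f^k)}$. The support of $f+f^k$ is invariant under translation by $k$. Therefore $\nu(f+f^k)$ has the same parity as the number of edges in this support that are fixed by the translation. The fixed edges of the graph are exactly the pairs $\{(u,i),(u+k,i)\}$ with $i=i(k)$. Such a pair lies in the support if and only if $f(u,i)+f(u+k,i)=1$. Summing over the cosets $\{u,u+k\}$, we obtain
$$\nu(f+f^k)\equiv\sum_{u\in K}f(u,i(k))\pmod 2.$$
The right side is the coordinate of $\varepsilon(a)=k$ at the index $i(k)$, which is $1$. Thus $g^4=z$.
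\end{proof}

In the next proposition we combine Lemma \ref{fourth} with a version of the Magnus embedding modulo $2$. Part (2) is related to Mal'cev's theorem on commuting elements of free soluble groups \cite{Mal}.

\begin{prop}\label{ext}
Let $Q$ be a finitely generated group. There exist a finitely generated group $H$, a central involution $z\in H$, and an epimorphism $H\to Q$ whose kernel has exponent dividing $8$ and derived length at most $3$, such that the following hold for all $g,h\in H$.
\begin{itemize}
\item[(1)] If the image of $g$ in $Q$ is an involution, then $g^8=z$.
\item[(2)] If the images of $g$ and $h$ in $Q$ generate a free abelian group of rank two, then $[g,h]^4=z$.
\end{itemize}
\end{prop}

\begin{proof}
Let $K$ be the $\FF_2$-space with basis $Q\times Q$. The group $Q$ permutes this basis freely by $(a,b)q=(aq,bq)$. Let $\beta\colon K\to\FF_2Q$ be the module homomorphism with $\beta(a,b)=a+b$. We start with an observation.
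\begin{equation}\label{obs}
\text{If $q$ has order $2$ or $\infty$ and $\beta(k)=1+q$, then $k\notin K(1+q)$.}
\end{equation}
Indeed, suppose that $k=k_0(1+q)$. Then $(1+\beta(k_0))(1+q)=0$, so the support of $1+\beta(k_0)$ is a finite set which is a union of cosets of $\langle q\rangle$. Such a set has even size. However, every element in the image of $\beta$ has support of even size, so the support of $1+\beta(k_0)$ has odd size. This proves \eqref{obs}.

Take $P,\pi,z$ from Lemma \ref{fourth}. Let $Q$ act on the group of all functions $f\colon Q\to P$ by $f^q(s)=f(qs)$. Put $\rho(f)=\pi(f(1))$ and
$$D=\{f:\ \pi(f(s))=\rho(f)s\ \text{ for all }s\in Q\}.$$
Then $D$ is a $Q$-invariant subgroup of exponent dividing $8$ and derived length at most $3$, and $\rho\colon D\to K$ is a $Q$-equivariant epimorphism. We identify $z$ with the constant function of value $z$. This is a central involution of $D\rtimes Q$. If $\rho(f)\ne0$, then $\pi(f(s))\neq0$ for every $s$. Hence
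\begin{equation}\label{pow}
f^4=z\quad\text{for all $f\in D$ with $\rho(f)\ne0$}.
\end{equation}

Define
$$H=\{qf\in D\rtimes Q:\ \beta(\rho(f))=1+q\}.$$
Both $qf\mapsto\beta(\rho(f))$ and $qf\mapsto1+q$ are crossed homomorphisms from $D\rtimes Q$ to $\FF_2Q$, so $H$ is a subgroup. It contains $z$, and it maps onto $Q$ because $\beta(1,q)=1+q$. The kernel of this map lies in $D$.

Let $g=qf$ and $h=q'f'$ be elements of $H$, and put $k=\rho(f)$, $k'=\rho(f')$. Suppose that $q$ is an involution. Then $g^2\in D$ and $\rho(g^2)=k(1+q)$. Since $K$ is a free $\FF_2\langle q\rangle$-module, the equality $k(1+q)=0$ would give $k\in K(1+q)$, contrary to \eqref{obs}. So (1) follows from \eqref{pow}.

Suppose now that $q,q'$ generate a free abelian group of rank two. Then $[g,h]=(hg)^{-1}gh\in D$ and
$$\rho([g,h])=k(1+q')+k'(1+q).$$
The module $K$ is free over the Laurent polynomial ring $\FF_2\langle q,q'\rangle$, in which $1+q$ is a prime not dividing $1+q'$. Hence $\rho([g,h])=0$ would again give $k\in K(1+q)$. So (2) follows from \eqref{obs} and \eqref{pow}.

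Finally, replace $H$ by the subgroup generated by $z$ and one preimage of each element of a finite generating set of $Q$.
\end{proof}

In order to apply this proposition repeatedly we need a supply of involutions and abelian subgroups of rank two given by finitely many words. We say that a group $G$ has the property $(*)$ if there are a positive integer $e$ and a finite set $W$ of words in two variables with the following properties. The order of every periodic element of $G$ divides $e$, and for all $x,y\in G$ at least one of these conditions holds:
\begin{itemize}
\item[(a)] $u(x,y)$ is an involution for some $u\in W$;
\item[(b)] $u(x,y)$ and $v(x,y)$ generate a free abelian group of rank two for some $u,v\in W$;
\item[(c)] $[x^e,y^e]=1$.
\end{itemize}

\begin{lem}\label{start}
The group $\Z\wr\Z$ has the property $(*)$ and satisfies a law in two variables belonging to $F''\setminus F'''$.
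\end{lem}

\begin{proof}
Take $e=1$ and $W=\{c,c^x,c^y\}$, where $c=[x,y]$. The group is torsion-free. If $c(x,y)\ne1$, then one of the elements $x,y$, say $x$, lies outside the base group. The values of $c$ and $c^x$ are then nontrivial elements of the base group with different supports, so (b) holds.

The word $[c,c^x]\in F''$ is a law of $\Z\wr\Z$. The previous paragraph shows that $c$ and $c^x$ are linearly independent in $F'/F''$. As $F'$ is free, it follows that $[c,c^x]\notin\gamma_3(F')$. Since $F'''\le\gamma_3(F')$, the lemma follows.
\end{proof}

For the next two lemmas let $Q$ be a finitely generated group having the property $(*)$ with respect to $e$ and $W$. Let $H$ and $z$ be as in Proposition \ref{ext}, and put
$$V=(1-z)\Z H,\qquad Q^+=V\rtimes H.$$
The elements $(1-z)h$, where $h$ runs over a transversal of $\langle z\rangle$ in $H$, form a basis of the abelian group $V$. The group $H$ permutes this basis up to signs, the action is faithful, and $z$ acts as $-1$. Since $V$ is a cyclic module, $Q^+$ is finitely generated. Consider the words
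$$d=[x^e,y^e],\qquad c=d^8,\qquad U=\{u^8,\ [u,v]^4:\ u,v\in W\}.$$
Applying $(*)$ to the images in $Q$ of two elements of $H$, and then using Proposition \ref{ext}, we obtain the following alternative.
\begin{equation}\label{alt}
\begin{gathered}
\text{For all $x,y\in H$, either $u(x,y)=z$ for some $u\in U$,}\\
\text{or $c(x,y)=1$.}
\end{gathered}
\end{equation}

\begin{lem}\label{star}
The group $Q^+$ has the property $(*)$.
\end{lem}

\begin{proof}
We use the integer $8e$ and the set of words $U\cup\{d,d^2,d^4,c,c^x,c^y\}$. Periodic elements of $H$ have orders dividing $8e$. Since $V$ is torsion-free, the same is true in $Q^+$.

Let $x,y\in Q^+$, and denote the values of our words at $(x,y)$ by the same letters. If some $u\in U$ takes a value in the coset $Vz$, then this value is an involution, because $z$ inverts $V$. So by \eqref{alt} we may assume that $c\in V$.

Suppose that $c=1$. Then either one of $d,d^2,d^4$ is an involution, or $d=1$. In the latter case $[x^{8e},y^{8e}]=1$.

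Suppose that $c\ne1$. If $\langle c,c^x\rangle$ or $\langle c,c^y\rangle$ has rank two, then (b) holds. Otherwise $c^x$ and $c^y$ are nonzero rational multiples of $c$ in $\Z H$. Hence the images of $x$ and $y$ in $H$ stabilize the support of $c$ under right multiplication. This support is finite and nonempty, so both images have finite order. It follows that $x^{8e}$ and $y^{8e}$ lie in $V$, and therefore commute.
\end{proof}

\begin{lem}\label{law}
If $Q$ satisfies a law in two variables belonging to $F''\setminus F'''$, then so does $Q^+$.
\end{lem}

\begin{proof}
Let $r$ be such a law of $Q$ and write $U=\{u_1,\dots,u_m\}$. Define words in $F''$ by
$$r_0=r^8,\qquad r_i=r_{i-1}r_{i-1}^{u_i}\quad(1\le i\le m),\qquad w=[r_m,c].$$
All values of $r_0$ in $Q^+$ lie in $V$. In additive notation the value of $w$ at a pair of elements of $Q^+$ is therefore
\begin{equation}\label{prod}
r_0(1+u_1)\cdots(1+u_m)(c-1).
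\end{equation}
By \eqref{alt}, one of the factors $1+u_i$, $c-1$ acts on $V$ as zero. Thus $w$ is a law of $Q^+$.

The image of $w$ in the $\Z[F/F'']$-module $F''/F'''$ is also given by \eqref{prod}. By Lemma \ref{magnus} this module embeds in a free one. In particular $r_0=8r$ is nonzero in it. If $g\in F/F''$ has infinite order, then multiplication by $g\pm1$ is injective on a free module, since a nonempty finite support cannot be $g$-invariant. The group $F/F''$ is torsion-free. So each $u_i$ either has infinite order in $F/F''$, or is trivial there, in which case $1+u_i$ acts as $2$. Finally, $c=[x^e,y^e]^8$ is not a law of $\Z\wr\Z$, so it has infinite order in $F/F''$. Hence every factor in \eqref{prod} acts injectively, and $w\notin F'''$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $G_2=\Z\wr\Z$ and $G_{n+1}=G_n^+$. By Lemmas \ref{start}, \ref{star} and \ref{law}, each $G_n$ is defined, has the property $(*)$, and satisfies a law in two variables belonging to $F''\setminus F'''$. All these groups are finitely generated. Each step increases the derived length by at most $4$, so $G_n$ has derived length at most $4n-6$.

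Lemma \ref{length} gives $\ell(G_2)=2$. In $G_{n+1}=V\rtimes H$ the group $H$ is an extension of a periodic group by $G_n$, so $\ell(H)=\ell(G_n)$. Using Lemma \ref{length} again we obtain $\ell(G_{n+1})=\ell(G_n)+1$. Thus $\ell(G_n)=n$ for all $n\ge2$.
\end{proof}

\section{Theorem B}

A word involves only finitely many variables, so in this section we take $F$ to be free of finite rank $d$. Let $K$ be an abelian normal subgroup of a group $H$. For $h=(h_1,\dots,h_d)\in H^d$ and $m=(m_1,\dots,m_d)\in K^d$ write $hm=(h_1m_1,\dots,h_dm_d)$. Induction on the length of a word $u$ gives the standard formula
\begin{equation}\label{fox}
u(h)^{-1}u(hm)=\sum_{l=1}^d m_l\,(\partial_lu)(h),
\end{equation}
where the right side is computed in the $H$-module $K$.

We need two known facts. The first is due to B. H. Neumann \cite{BHN}.

\begin{lem}\label{cover}
If a group is the union of $n$ subgroups, then one of them has index at most $n$.
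\end{lem}

The second is the Ore condition for group rings of free soluble groups. We recall the short argument, which goes back to Tamari.

\begin{lem}\label{ore}
Any finitely many nonzero elements of $\Z[F/F^{(j)}]$ have a nonzero common left multiple.
\end{lem}

\begin{proof}
The group $\Gamma=F/F^{(j)}$ has a normal series with free abelian factors. Hence it is right orderable, and $\Z\Gamma$ has no zero divisors. It suffices to consider two nonzero elements $a,b$. Let $S$ be the union of their supports. As $\Gamma$ is amenable, it has a finite subset $X$ with $|XS|<2|X|$. Comparing ranks, we find $\lambda,\mu\in\Z\Gamma$, supported on $X$ and not both zero, such that $\lambda a=\mu b$. Since there are no zero divisors, this element is nonzero.
\end{proof}

Let us say that a group is \emph{of type $(j,e)$} if it has a series of normal subgroups $1=N_0\le T_0\le\dots\le N_j\le T_j$ ending with the whole group, such that the factors $N_i/T_{i-1}$ are locally nilpotent and the factors $T_i/N_i$ have exponent dividing $e$.

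Suppose that $M$ is an abelian normal subgroup of $G$ containing $G^{(j)}$. For $\Delta\in\Z[F/F^{(j)}]$ and $h\in(G/M)^d$, the value $\Delta(h)$ is then a well-defined endomorphism of $M$. We call $\Delta$ an \emph{identity of $M$} if all these endomorphisms are zero.

\begin{prop}\label{drop}
Let $j\ge0$ and $0\ne\Delta\in\Z[F/F^{(j)}]$. There is a positive integer $e$, depending only on $j$ and $\Delta$, with the following property. If a group $G$ has an abelian normal subgroup $M\ge G^{(j)}$ for which $\Delta$ is an identity, then $G$ is of type $(j,e)$.
\end{prop}

\begin{proof}
We argue by induction on $j$. If $j=0$, then $G=M$ is annihilated by the nonzero integer $\Delta$. Let $j\ge1$ and write
$$\Delta=c_0u_0+c_1u_1+\dots+c_nu_n,$$
where the $c_i$ are nonzero integers and the words $u_i$ are distinct modulo $F^{(j)}$. By Lemma \ref{magnus}, for each $i\ge1$ there is an index $l(i)$ such that
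$$\Theta_i=\partial_{l(i)}u_i-\partial_{l(i)}u_0$$
is nonzero in $\Z[F/F^{(j-1)}]$. Using Lemma \ref{ore}, choose a nonzero common left multiple $\Theta$ of $\Theta_1,\dots,\Theta_n$ in this ring. If $n=0$, take $\Theta=1$.

Put $H=G/M$ and $K=H^{(j-1)}$, so that $K$ is abelian. Let $T$ be the subgroup of $M$ annihilated by $c_0$, and let $A$ be the image of $\Z K$ in the endomorphism ring of $M/T$. The ring $A$ is commutative. The elements $a\in K$ for which $a-1$ is nilpotent in $A$ form a subgroup $K_0$, which is normal in $H$. We claim that $n!\,\Theta$ is an identity of $K/K_0$.

Fix $h\in H^d$. For $m\in K^d$ put $a_i(m)=u_i(h)^{-1}u_i(hm)$. By \eqref{fox}, each $a_i$ is a homomorphism from $K^d$ to $K$. Evaluating $\Delta$ at $hm^t$, we get the following equalities of endomorphisms of $M$:
$$\sum_{i=0}^n c_i\,u_i(h)\,a_i(m)^t=0\qquad(t=0,1,\dots,n).$$
Write $\prod_{i=1}^n(X-a_i(m))=\sum_tb_tX^t$ with $b_t\in\Z K$. Multiply the $t$th equality on the right by $b_t$ and add. Since $K$ is abelian, only the term with $i=0$ survives, and so
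$$c_0\,u_0(h)\prod_{i=1}^n\big(a_0(m)-a_i(m)\big)=0$$
on $M$. As $u_0(h)$ is invertible, the product maps $M$ into $T$. Thus it is zero in $A$, for every $m\in K^d$.

Let $\mathfrak p$ be a prime ideal of $A$. We have shown that $K^d$ is the union of the $n$ subgroups
$$L_i=\{m\in K^d:\ a_i(m)\equiv a_0(m)\bmod\mathfrak p\}\qquad(1\le i\le n).$$
By Lemma \ref{cover}, some $L_i$ contains the $n!$th power of every element of $K^d$. Apply this to the tuples whose entries are trivial outside the position $l(i)$. By \eqref{fox}, every element of the subgroup $K\cdot n!\,\Theta_i(h)$ of $K$ is congruent to $1$ modulo $\mathfrak p$. This subgroup contains $K\cdot n!\,\Theta(h)$, because $\Theta$ is a left multiple of $\Theta_i$. Hence, for $a\in K\cdot n!\,\Theta(h)$, the element $a-1$ lies in every prime ideal of $A$ and is therefore nilpotent. (If $A=0$, as happens when $n=0$, this is trivially so.) The claim follows.

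Let $N$ be the inverse image of $K_0$ in $G$. Then $N'\le M$. For any $a_1,\dots,a_s\in K_0$, the elements $a_i-1$ generate a nilpotent ideal of the commutative ring $A$. So every finitely generated subgroup of $N$ acts nilpotently on $M/T$, and it follows that $N/T$ is locally nilpotent.

The group $G/N=H/K_0$ has the abelian normal subgroup $K/K_0$. This subgroup contains $(G/N)^{(j-1)}$ and has the nonzero identity $n!\,\Theta$. By induction $G/N$ is of type $(j-1,e_1)$, where $e_1$ depends only on $j$ and $\Delta$. Therefore $G$ is of type $(j,|c_0|e_1)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $M=G^{(k-1)}$. This is an abelian normal subgroup of $G$. Since $w\notin F^{(k)}$, Lemma \ref{magnus} provides an index $l$ such that the image $\Delta$ of $\partial_lw$ in $\Z[F/F^{(k-1)}]$ is nonzero. As $w$ is a law of $G$, formula \eqref{fox} shows that $\Delta$ is an identity of $M$. By Proposition \ref{drop}, the group $G$ is of type $(k-1,e)$ for some $e$ depending only on $k$ and $w$.
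\end{proof}

\end{document}
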